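\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Flat balls and weighted perimeters]{Flat Balls as Extremals of Weighted Perimeters of Convex Curves and Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among convex bodies in $\R^n$ of given perimeter, the flat ball centered at the origin maximizes $\int_{\p\Omega}\phi(|x|)\dd\Hau^{n-1}(x)$ for every decreasing subharmonic weight. The weights $|x|^{-\alpha}$ with $n-2<\alpha<n-1$ give a conjecture of Csat\'o, Giovagnoli and Roy, in every dimension. In the plane the needle is optimal for every convex decreasing weight, with no symmetry assumption on the curves. For the powers $|x|^p$ we show that a single threshold exponent separates flat extremals from nondegenerate ones, and we bound it from both sides.
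\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz \cite{Hurwitz} showed in 1902 that the circle has the largest moment of inertia $\int_\Gamma|x|^2\dd\Hau^1$ among closed plane curves of given length with barycenter at the origin. The opposite problem becomes meaningful once the curves are required to be convex. Its solution is the equilateral triangle, as was proved by Sachs \cite{Sachs} and again by Hall \cite{Hall}. Sachs also found that among centrally symmetric convex curves the minimum is attained by the \emph{needle}, a doubly covered segment centered at the origin. For convex surfaces in $\R^3$, Freitas, Laugesen and Liddell \cite{FLL} proved that a minimizer exists.

Singular weights were brought into the problem by Csat\'o and Roy \cite{CR}, who bounded $\int_{\p\Omega}|x|^{-\alpha}\dd\Hau^{n-1}$ in terms of the perimeter of the convex set $\Omega$. Csat\'o, Giovagnoli and Roy \cite{CGR} then proved the existence of extremals for all monotone radial weights, using a continuity theorem from \cite{CG}. They identified the extremals for a large class of weights, but only in the plane and among curves with two orthogonal axes of symmetry, or curves assembled from quarters of such curves. Here we determine extremals in all dimensions and without symmetry.

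We work in the setting of \cite{CGR}. Throughout, $n\geq2$, and a \emph{convex body} is a nonempty compact convex subset of $\R^n$. It is \emph{degenerate} if it has no interior points.

\begin{Definition}
A \emph{weight function} is a locally absolutely continuous function $\phi:(0,\infty)\to\R$ with $\int_0^1|\phi(t)|t^{n-2}\dd t<\infty$. For a convex body $\Omega$, let $\sigma_\Omega$ be the restriction of $\Hau^{n-1}$ to $\p\Omega$, multiplied by $2$ if $\Omega$ is degenerate. We set
\[
E_\phi(\p\Omega):=\int\phi(|x|)\dd\sigma_\Omega(x),
\]
and write $E_p$ when $\phi(t)=t^p$, so that $E_0$ is the perimeter. A \emph{flat ball} of radius $R$ is the image under a rotation about the origin of
\[
D_R:=\{(x',0)\in\R^{n-1}\times\R:\ |x'|\leq R\}.
\]
For $n=2$ it is a needle.
\end{Definition}

The main question left open in \cite{CGR} is the following.

\begin{Conjecture}[{\cite[Conjecture 1]{CGR}}]
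If $n-2<\alpha<n-1$, then the flat ball maximizes $E_{-\alpha}$ among all convex bodies of the same perimeter.
\end{Conjecture}

The authors of \cite{CGR} also raise the possibility that the same holds for general decreasing, strictly subharmonic weights. Our first theorem proves both statements. It allows harmonic weights as well, and it contains a remainder term. Recall that $\phi(|x|)$ is subharmonic in $\R^n\setminus\{0\}$ exactly when $t^{n-1}\phi'(t)$ is increasing. Here and below $\phi'$ is the left derivative.

\begin{Theorem}\label{thm:main}
Let $n\geq2$, and let $\phi$ be a decreasing weight function such that $\phi(|x|)$ is subharmonic in $\R^n\setminus\{0\}$. If $\Omega\subset\R^n$ is a convex body with $E_0(\p\Omega)=E_0(\p D_R)$ for some $R>0$, then
\[
E_\phi(\p\Omega)+|\phi'(R)|\Vol(\Omega\cap B_R)\leq E_\phi(\p D_R).
\]
If $\phi$ is strictly decreasing, then $E_\phi(\p\Omega)=E_\phi(\p D_R)$ only if $\Omega$ is a flat ball.
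\end{Theorem}

The choice $\phi(t)=t^{-\alpha}$ gives the conjecture, and with it the best constant in the inequality of \cite{CR}. For $n\geq3$ the Newtonian exponent $\alpha=n-2$ is included.

\begin{Corollary}
Let $n-2\leq\alpha<n-1$ and $\alpha>0$. Every convex body $\Omega\subset\R^n$ of positive perimeter satisfies
\[
E_{-\alpha}(\p\Omega)\leq\frac{n-1}{n-1-\alpha}\,(2\omega_{n-1})^{\frac{\alpha}{n-1}}\,E_0(\p\Omega)^{1-\frac{\alpha}{n-1}},
\]
with equality if and only if $\Omega$ is a flat ball.
\end{Corollary}

In the plane we can go well beyond subharmonic weights. By a \emph{convex curve} we mean the boundary $\Gamma$ of a planar convex body, and its length is $E_0(\Gamma)$.

\begin{Theorem}\label{thm:plane}
Let $\Gamma$ be a convex curve of length $L>0$ and let $\phi$ be a decreasing weight function. The inequality
\begin{equation}\label{eq:plane}
E_\phi(\Gamma)\leq4\int_0^{L/4}\phi(t)\dd t
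\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(I)] $\phi$ is convex.
\item[(II)] $\Gamma=-\Gamma$, and $\phi(t)=F(t^2)$ with $F$ convex.
\end{itemize}
If $\phi$ is strictly decreasing in case (I), or $F$ is strictly convex in case (II), then equality holds only for the needle.
\end{Theorem}

Part (II) is the inequality of \cite[Theorem 1.4]{CGR}, with central symmetry in place of two axes of symmetry. Part (I) needs no symmetry at all. For $\phi(t)=-t^p$ it reads as follows.

\begin{Corollary}\label{cor:plane}
If $0<p\leq1$, then every convex curve of length $L>0$ satisfies
\[
E_p(\Gamma)\geq\frac{L^{p+1}}{(p+1)4^p},
\]
with equality only for the needle. In particular, the mean distance from a point to a convex curve of length $L$ is at least $L/8$.
\end{Corollary}

The triangle of Sachs shows that Corollary \ref{cor:plane} fails for $p=2$, so a transition has to occur. To describe it in any dimension, put
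\[
\phi_p(t):=\int_t^1s^{p-1}\dd s\qquad\text{for }p>1-n.
\]
We call $\Omega$ a \emph{$p$-extremal} if it maximizes $E_{\phi_p}$ among the convex bodies of a given positive perimeter, whose value is irrelevant by scaling. This means minimizing $E_p$ if $p>0$, maximizing $E_p$ if $p<0$, and minimizing $\int\log|x|\dd\sigma_\Omega$ if $p=0$. Such bodies exist by \cite[Theorem 1.2]{CGR}.

\begin{Theorem}\label{thm:threshold}
For every $n\geq2$ there is a number $p_n$ with the following properties.
\begin{itemize}
\item[(i)] If $1-n<p\leq p_n$, then flat balls are $p$-extremals. They are the only ones if $p<p_n$.
\item[(ii)] If $p>p_n$, then every $p$-extremal is nondegenerate.
\item[(iii)] $1<p_2\leq\frac32$, and $2-n<p_n\leq4-n-\frac1n$ for $n\geq3$.
\end{itemize}
\end{Theorem}

In \cite[Theorem 1.2]{CGR} nondegeneracy was obtained for $p>4-n$, and the range $n-4\leq\alpha\leq n-2$ was left undecided. Theorem \ref{thm:threshold} shows that both kinds of extremals occur in that range when $n\geq4$. We do not determine $p_n$. The strict lower bounds in (iii) come from a compactness argument and give no explicit gap.

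We close with the ideas of the proofs and their origins. All weights are written as superpositions of truncated powers. This is the classical device behind majorization \cite{HLP}, which enters \cite{CGR} in another form. For $n\geq3$, the key to Theorem \ref{thm:main} is a sharp bound for the Newtonian potential of a convex surface by its solid angle (Theorem \ref{thm:solid}). As in the monotonicity formula for minimal surfaces \cite{Simon}, we apply the divergence theorem to a radial field. Our field also depends on the normal, in such a way that convexity gives a sign to every curvature term. Solid angles and intersections with balls were used for other estimates on convex hypersurfaces in \cite{CCC}.

Theorem \ref{thm:plane} (I) is reduced to the weight $|x|$. For that weight we work with half-boundaries and their tangent angles, an idea taken from Shen \cite{Shen}. He obtained the sharp lower bound, in terms of the length, for the mean distance between \emph{two} random points of a convex curve. Combined with the triangle inequality, that bound yields only $L/12$ in place of our $L/8$. Finally, the upper bound for $p_n$ is obtained by replacing the cylinders of \cite{CGR} with wedges.

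\subsection{Notation}
$B_a$ and $B_a^k$ are the open balls of radius $a$ about the origin in $\R^n$ and $\R^k$. We write $\omega_k=\Hau^k(B_1^k)$ and $\beta_{k-1}=k\omega_k=\Hau^{k-1}(\p B_1^k)$, and $\Vol$ is the Lebesgue measure of $\R^n$. The words increasing and decreasing are meant in the weak sense.

We use three standard facts from \cite[Sections 1.8, 3.4 and 4.2]{Schneider}. Bounded sequences of convex bodies have subsequences that converge in the Hausdorff metric. Every convex body is a limit of smooth convex bodies containing it in their interiors. If $\Omega_i\to\Omega$, then $\sigma_{\Omega_i}\to\sigma_\Omega$ weakly, also when $\Omega$ is degenerate; indeed $\sigma_\Omega$ is the curvature measure $C_{n-1}(\Omega,\cdot)$.

\section{Results in arbitrary dimensions}

\subsection{Reduction to truncated weights}

We first remove the perimeter constraint. For $p>1-n$ and $a>0$ define
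\[
W_{p,a}(t):=\int_{\min\{t,a\}}^as^{p-1}\dd s,\qquad
J_{p,a}(\Omega):=\int W_{p,a}(|x|)\dd\sigma_\Omega=\int_0^as^{p-1}\sigma_\Omega(B_s)\dd s.
\]
Then $J_{p,a}(a\Omega)=a^{p+n-1}J_{p,1}(\Omega)$, and
\[
J_{p,a}(D_R)=J_{p,a}(D_a)=\frac{2\omega_{n-1}}{p+n-1}\,a^{p+n-1}\qquad\text{for }R\geq a.
\]

\begin{Lemma}\label{lm:elementary}
Let $\Omega$ be a convex body.
\begin{itemize}
\item[(a)] Suppose $0\notin\Omega$, and let $x_0$ be the point of $\Omega$ nearest to $0$. Then $|x-x_0|<|x|$ on $\Omega$. Hence $J_{p,a}(\Omega-x_0)\geq J_{p,a}(\Omega)$, with strict inequality if $J_{p,a}(\Omega)>0$.
\item[(b)] If $\Omega$ meets $B_a$, then $\Omega_a:=\Omega\cap\overline{B_a}$ is degenerate exactly when $\Omega$ is, and $J_{p,a}(\Omega_a)=J_{p,a}(\Omega)$.
\item[(c)] If $\Omega$ is degenerate, then $J_{p,a}(\Omega)\leq J_{p,a}(D_a)$. Equality holds if and only if $\Omega$ contains a flat ball of radius $a$.
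\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from $(x-x_0)\cdot x_0\geq0$ on $\Omega$. In (b) the two bodies have the same affine hull and coincide in $B_a$. For (c) we may assume $0\in\Omega$, by (a). Then $\Omega$ lies in a hyperplane through the origin, and the integral of $W_{p,a}(|x|)$ over this whole hyperplane is $\frac12J_{p,a}(D_a)$.
\end{proof}

\begin{Lemma}\label{lm:superposition}
Let $\phi$ be a decreasing weight function such that $\kappa(t):=-t^{1-p}\phi'(t)$ is decreasing. Given $R>0$, let $\mu$ be the nonnegative measure on $(0,R]$ with $\mu([t,R])=\kappa(t)$. If $E_0(\p\Omega)=E_0(\p D_R)$, then
\begin{equation}\label{eq:superposition}
E_\phi(\p D_R)-E_\phi(\p\Omega)\geq\int_{(0,R]}\big(J_{p,a}(D_a)-J_{p,a}(\Omega)\big)\dd\mu(a).
\end{equation}
\end{Lemma}

\begin{proof}
By Tonelli's theorem, $\int W_{p,a}(t)\dd\mu(a)=\int_t^Rs^{p-1}\kappa(s)\dd s=\phi(t)-\phi(R)$ for $t\leq R$. For $t>R$ the left side is $0\geq\phi(t)-\phi(R)$. Therefore
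\[
E_\phi(\p\Omega)-\phi(R)E_0(\p\Omega)\leq\int J_{p,a}(\Omega)\dd\mu(a).
\]
For $D_R$ this is an equality between finite numbers. Subtracting gives \eqref{eq:superposition}.
\end{proof}

Note that $\mu$ has the atom $\kappa(R)$ at $R$. If $\phi$ is strictly decreasing, then $\kappa(R)>0$, since otherwise $\kappa$ would vanish on $[R,\infty)$.

\begin{Lemma}\label{lm:equivalence}
Flat balls are $p$-extremals if and only if
\begin{equation}\label{eq:Fp}
J_{p,1}(\Omega)\leq J_{p,1}(D_1)\qquad\text{for every convex body }\Omega.
\end{equation}
In that case they are also $q$-extremals for every $q\in(1-n,p)$.
\end{Lemma}

\begin{proof}
Assume \eqref{eq:Fp}. By scaling, the integrand in \eqref{eq:superposition} is nonnegative. For $q\leq p$ we apply Lemma \ref{lm:superposition} to $\phi_q$, for which $\kappa(t)=t^{q-p}$, and find that flat balls are $q$-extremals.

Conversely, assume that flat balls are $p$-extremals and that $J_{p,1}(\Omega)>0$. Let $D_\rho$ have the same perimeter as $\Omega_1=\Omega\cap\overline{B_1}$. Since $W_{p,1}=\max\{\phi_p,0\}$, Lemma \ref{lm:elementary} gives
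\[
J_{p,1}(\Omega)=E_{\phi_p}(\p\Omega_1)\leq E_{\phi_p}(\p D_\rho)\leq J_{p,1}(D_\rho)\leq J_{p,1}(D_1).\qedhere
\]
\end{proof}

\subsection{Optimality of the flat ball via a solid angle estimate}

The next theorem is the main step towards Theorem \ref{thm:main}. It is an equality for flat balls of radius at least $a$.

\begin{Theorem}\label{thm:solid}
Let $n\geq3$ and let $\Omega\subset\R^n$ be a convex body with $0\in\Omega$. Then for every $a>0$
\begin{equation}\label{eq:solid}
\int_{B_a}|x|^{2-n}\dd\sigma_\Omega\leq2\beta_{n-2}\,a\left(1-\frac{\Hau^{n-1}(\Omega\cap\p B_a)}{\Hau^{n-1}(\p B_a)}\right).
\end{equation}
\end{Theorem}

\begin{proof}
Approximate $\Omega$ from outside by smooth convex bodies $\Omega_i$. The integrand, extended by zero outside $B_a$, is nonnegative and lower semicontinuous, and $\Omega_i\cap\p B_a\supset\Omega\cap\p B_a$. We may therefore assume that $\Sigma=\p\Omega$ is smooth and that $0$ is an interior point of $\Omega$.

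\smallskip
\emph{Step 1: an auxiliary function.} Put $m=n-1$ and
\[
\Psi(s):=\int_0^1\frac{u^{m-1}}{\sqrt{1-(1-s^2)u^2}}\dd u,\qquad0\leq s\leq1.
\]
This function is positive, continuous and decreasing, and it is smooth for $s>0$. Its value at zero is
\begin{equation}\label{eq:Psi0}
\Psi(0)=\int_0^{\pi/2}\sin^{n-2}\theta\dd\theta=\frac{\beta_{n-1}}{2\beta_{n-2}}\leq1.
\end{equation}
Differentiating under the integral sign, we find for $s>0$
\begin{equation}\label{eq:ode}
ms\Psi-(1-s^2)\Psi'=s\int_0^1\frac{\p}{\p u}\left(\frac{u^m}{\sqrt{1-(1-s^2)u^2}}\right)\dd u=1.
\end{equation}
It follows that $\big(s+(1-s^2)\Psi\big)'=(n-3)s\Psi\geq0$, and so
\begin{equation}\label{eq:Psilower}
s+(1-s^2)\Psi(s)\geq\Psi(0)\qquad\text{on }[0,1].
\end{equation}

\smallskip
\emph{Step 2: the vector field.} Let $\nu$ be the outer normal of $\Sigma$, let $A=D\nu\geq0$ be its shape operator, and let $H=\operatorname{tr}A\geq0$. On $\Sigma$ we write
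\[
r=|x|,\qquad s=\frac{x\cdot\nu}{r}\in(0,1],\qquad x^T=x-rs\nu.
\]
Then $|x^T|^2=r^2(1-s^2)$, and the tangential derivatives are
\[
\nabla r=\frac{x^T}{r},\qquad\nabla s=\frac{Ax^T}{r}-\frac{s\,x^T}{r^2},\qquad\Div_\Sigma x^T=m-rsH.
\]
For the tangent field $Z:=r^{-m}\Psi(s)x^T$ these formulas and \eqref{eq:ode} give
\[
\Div_\Sigma Z=\frac{s}{r^m}\big(ms\Psi-(1-s^2)\Psi'\big)-\frac{s\Psi H}{r^{m-1}}+\frac{\Psi'\,Ax^T\cdot x^T}{r^{m+1}}\leq\frac{s}{r^m}.
\]

\smallskip
\emph{Step 3: integration.} The divergence of the Lipschitz tangent field $\max\{a-r,0\}Z$ has integral zero over $\Sigma$. Hence
\[
0\leq\int_{\Sigma\cap B_a}\left((a-r)\frac{s}{r^m}-\frac{(1-s^2)\Psi(s)}{r^{m-1}}\right)\dd\Hau^{n-1}.
\]
Rearranging and using \eqref{eq:Psilower}, we obtain
\[
\Psi(0)\int_{\Sigma\cap B_a}r^{2-n}\dd\Hau^{n-1}\leq a\int_{\Sigma\cap B_a}\frac{s}{r^{n-1}}\dd\Hau^{n-1}.
\]
Now $s\,r^{1-n}$ is the Jacobian of the radial projection of $\Sigma$ onto $\p B_1$. This projection maps $\Sigma\cap B_a$ bijectively onto $\{\omega\in\p B_1:a\omega\notin\Omega\}$. The last integral is therefore $\beta_{n-1}-a^{1-n}\Hau^{n-1}(\Omega\cap\p B_a)$, and \eqref{eq:solid} follows from \eqref{eq:Psi0}.
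\end{proof}

Inequality \eqref{eq:solid} is false for $n=2$, as a circle of radius slightly less than $a$ shows. The following integrated version holds in every dimension.

\begin{Lemma}\label{lm:green}
For $n\geq2$, $a>0$ and every convex body $\Omega\subset\R^n$,
\begin{equation}\label{eq:green}
J_{2-n,a}(\Omega)+a^{1-n}\Vol(\Omega\cap B_a)\leq2\omega_{n-1}a=J_{2-n,a}(D_a).
\end{equation}
If $J_{2-n,a}(\Omega)=J_{2-n,a}(D_a)$, then $\Omega$ is degenerate and contains a flat ball of radius $a$.
\end{Lemma}

\begin{proof}
The translation in Lemma \ref{lm:elementary} (a) decreases neither term on the left of \eqref{eq:green}, so we assume $0\in\Omega$.

\smallskip
\emph{Case $n\geq3$.} For $t<a$ we have $W_{2-n,a}(t)=t^{2-n}a^{2-n}\int_t^ab^{n-3}\dd b$. We write \eqref{eq:solid} with radius $b$, multiply by $a^{2-n}b^{n-3}$ and integrate over $0<b<a$. The result is
\[
J_{2-n,a}(\Omega)\leq\frac{2\beta_{n-2}}{n-1}\,a-\frac{2\beta_{n-2}}{\beta_{n-1}}\,a^{2-n}\int_{\Omega\cap B_a}\frac{\mathrm{d}x}{|x|},
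\]
which implies \eqref{eq:green} by \eqref{eq:Psi0}.

\smallskip
\emph{Case $n=2$.} We use the method of descent. Apply \eqref{eq:solid} in $\R^3$ to $\Omega\times[-a,a]$, with a radius $b<a$. After integrating out the third variable it becomes
\begin{equation}\label{eq:descent}
2\int_{B_b}\arcosh\frac{b}{|x|}\dd\sigma_\Omega\leq4\pi b-2\int_{\Omega\cap B_b}\frac{\mathrm{d}x}{\sqrt{b^2-|x|^2}}.
\end{equation}
For $0<t<a$ we have
\[
\int_t^a\frac{b\dd b}{\sqrt{(a^2-b^2)(b^2-t^2)}}=\frac\pi2,\qquad
\frac2\pi\int_t^a\frac{\arcosh(b/t)}{\sqrt{a^2-b^2}}\dd b=\log\frac at.
\]
The second identity follows from the first, from $\arcosh(b/t)=\int_t^b\frac{b\dd s}{s\sqrt{b^2-s^2}}$, and from Tonelli's theorem. We divide \eqref{eq:descent} by $\pi\sqrt{a^2-b^2}$ and integrate over $0<b<a$. Using $1\geq b/a$ in the last term, we get $J_{0,a}(\Omega)\leq4a-a^{-1}\Vol(\Omega\cap B_a)$.

\smallskip
Finally, let $\Omega$ be any convex body with $J_{2-n,a}(\Omega)=J_{2-n,a}(D_a)$. Then $\Omega$ meets $B_a$ in a nonempty set of volume zero. So $\Omega$ is degenerate, and Lemma \ref{lm:elementary} (c) applies.
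\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis on $\phi$ is that of Lemma \ref{lm:superposition} with $p=2-n$. By Lemma \ref{lm:green} the integrand in \eqref{eq:superposition} is nonnegative. Keeping only the atom $\kappa(R)=R^{n-1}|\phi'(R)|$, we obtain
\[
E_\phi(\p D_R)-E_\phi(\p\Omega)\geq\kappa(R)\big(J_{2-n,R}(D_R)-J_{2-n,R}(\Omega)\big)\geq|\phi'(R)|\Vol(\Omega\cap B_R).
\]
Suppose that $\phi$ is strictly decreasing and that the left side vanishes. Since $\kappa(R)>0$, Lemma \ref{lm:green} shows that $\Omega$ is degenerate and contains a flat ball of radius $R$. The two have the same perimeter, so they coincide.
\end{proof}

\subsection{Non-degeneracy of extremals via wedges}

In this section we compare the flat ball with a thin wedge.

\begin{Lemma}\label{lm:wedge}
If $4-n-\frac1n<p\leq2$, then \eqref{eq:Fp} fails.
\end{Lemma}

\begin{proof}
Put $m=n-1$ and $\beta=\beta_{n-2}$. For small $\eps>0$, let $K\subset\overline{B_1^m}$ be the closed ball with center $-\eps e_1$ and radius $1-\eps$, and let
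\[
\Omega:=\{(x',x_n):\ x'\in K,\ |x_n|\leq\eps(1+x_1)\}.
\]
We bound $J_{p,1}(\Omega)\geq E_{\phi_p}(\p\Omega)$ from below. We shall use that $\phi_p(t)=1-t+O((1-t)^2)$ near $t=1$, and that
\[
\int_{\p B_1^m}(1+\omega_1)^2\dd\Hau^{m-1}(\omega)=\frac{n\beta}{m},\qquad\int_{B_1^m}\phi_p(|x'|)\dd x'=\frac{\beta}{m(p+m)}.
\]

Over the point $-\eps e_1+(1-\eps)\omega$ of $\p K$, the lateral boundary of $\Omega$ has height $2\eps(1+\omega_1)+O(\eps^2)$, and there $|x|=1-\eps(1+\omega_1)+O(\eps^2)$. So it contributes
\[
\frac{2n\beta}{m}\,\eps^2+O(\eps^3).
\]

Since $p\leq2$, the function $z\mapsto\phi_p(\sqrt z)$ is convex, which gives $\phi_p(\sqrt{t^2+y^2})\geq\phi_p(t)-\frac12t^{p-2}y^2$. The top and bottom faces therefore contribute at least
\[
2\sqrt{1+\eps^2}\left(\int_K\phi_p(|x'|)\dd x'-\frac{\eps^2}{2}\int_{B_1^m}|x'|^{p-2}(1+x_1)^2\dd x'\right).
\]
The radial function of $K$ is $1-\eps(1+\omega_1)+O(\eps^2)$, and $p+m-2>0$. Hence
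\begin{align*}
\int_K\phi_p(|x'|)\dd x'&=\frac{\beta}{m(p+m)}-\frac{n\beta}{2m}\,\eps^2+O(\eps^3),\\
\int_{B_1^m}|x'|^{p-2}(1+x_1)^2\dd x'&=\frac{\beta}{p+m-2}+\frac{\beta}{m(p+m)}.
\end{align*}
Adding up, we arrive at
\[
J_{p,1}(\Omega)\geq J_{p,1}(D_1)+\beta\left(\frac{n}{n-1}-\frac{1}{p+n-3}\right)\eps^2+O(\eps^3).
\]
The coefficient of $\eps^2$ is positive because $p>4-n-\frac1n$.
\end{proof}

\subsection{The threshold exponent}

The strict lower bounds in Theorem \ref{thm:threshold} require an estimate for thin bodies close to the flat ball.

\begin{Lemma}\label{lm:thin}
Let $2-n\leq p\leq2$, and let $\Omega\subset\overline{B_1}$ be a nondegenerate convex body containing $0$. Assume that its minimal width $\eps\leq\frac18$ is attained in the direction $e_n$, and that its projection $K$ onto $\R^{n-1}$ contains $B_{1/2}^{n-1}$. Then
\[
J_{p,1}(\Omega)-J_{p,1}(D_1)\leq C\eps^{1+\frac2n}-c\,\eps^2\int_\eps^{1/4}t^{p+n-4}\dd t,
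\]
where $c,C>0$ depend only on $n$.
\end{Lemma}

\begin{proof}
Write $W=W_{p,1}$ and $\Omega=\{(x',x_n):x'\in K,\ g(x')\leq x_n\leq f(x')\}$, with $f$ concave and $g$ convex. Let $1-\delta\geq\frac12$ be the radius of the largest ball about the origin contained in $K$. Denoting the outer normal by $\nu=(\nu',\nu_n)$, we split $J_{p,1}(\Omega)=I_1+I_2$, where
\[
I_1:=\int W(|x|)\,|\nu_n|\dd\sigma_\Omega,\qquad I_2:=\int W(|x|)\,(1-|\nu_n|)\dd\sigma_\Omega.
\]

\emph{Step 1: the thickness near the origin.} Put $\tau=f(0)-g(0)$. Let $b$ be a supergradient of $f$ at $0$, and $\tilde b$ a subgradient of $g$ at $0$. On $B^{n-1}_{1/2}$ we have $0\leq f-g\leq\tau+(b-\tilde b)\cdot x'$, so $|b-\tilde b|\leq2\tau$. It follows that
\[
g(0)-2\tau\leq x_n-b\cdot x'\leq f(0)\qquad\text{on }\Omega,
\]
and thus $\eps\leq3\tau$. By concavity, $f-g\geq\tau/2$ on $B^{n-1}_{1/4}$. Hence $\max\{|f|,|g|\}\geq\eps/12$ on that ball.

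\smallskip
\emph{Step 2: the estimate of $I_1$.} We have
\[
I_1=\int_K\Big(W\big(\sqrt{|x'|^2+f^2}\big)+W\big(\sqrt{|x'|^2+g^2}\big)\Big)\dd x'.
\]
For $\eps\leq t\leq\frac14$ and $|y|\geq\eps/12$,
\[
W(t)-W\big(\sqrt{t^2+y^2}\big)\geq\frac12\int_{t^2}^{t^2+\eps^2/144}z^{\frac p2-1}\dd z\geq c\,\eps^2t^{p-2}.
\]
Next, there is a unit vector $u$ with $K\subset\{x'\cdot u\leq1-\delta\}$. The set
\[
\big\{x':\ 1-\delta<x'\cdot u<1-\tfrac34\delta,\ \ |x'-(x'\cdot u)u|\leq\tfrac12\sqrt\delta\big\}
\]
is disjoint from $K$ and has measure $c\,\delta^{n/2}$. On it $|x'|^2\leq1-\delta/2$, and so $W(|x'|)\geq\frac12(1-|x'|^2)\geq\delta/4$. Together with Step 1, these bounds give
\begin{equation}\label{eq:I1}
I_1\leq J_{p,1}(D_1)-c\,\delta^{\frac{n+2}{2}}-c\,\eps^2\int_\eps^{1/4}t^{p+n-4}\dd t.
\end{equation}

\emph{Step 3: the estimate of $I_2$.} At a boundary point $x$ with $\nu'\neq0$, choose $y\in\Omega$ with $y'=(1-\delta)\nu'/|\nu'|$. From $(y-x)\cdot\nu\leq0$ and $|y_n-x_n|\leq\eps$ we get
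\[
(1-\delta-|x'|)\,|\nu'|\leq\eps.
\]
Note also that $1-|\nu_n|\leq|\nu'|^2$. Where $|x'|\leq\frac14$, we find $|\nu'|\leq4\eps\leq\frac12$, so that $1-|\nu_n|\leq32\eps^2|\nu_n|$. Where $|x'|>\frac14$, we have $W(|x|)\leq C(1-|x'|)$, so that $W(|x|)|\nu'|^2\leq C(\delta+\eps)|\nu'|$.

For $i<n$, the integral $\int|\nu_i|\dd\sigma_\Omega$ is twice the area of the projection of $\Omega$ along $e_i$, hence at most $2^{n-1}\eps$. Since $I_1\leq J_{p,1}(D_1)\leq2\omega_{n-1}$, we conclude that $I_2\leq C\eps^2+C\eps\delta$.

By Young's inequality, $C\eps\delta$ is at most the term $c\,\delta^{(n+2)/2}$ of \eqref{eq:I1} plus a multiple of $\eps^{1+2/n}$. This proves the lemma.
\end{proof}

For $n=2$ the next proof uses Lemma \ref{lm:planeJ}, which is independent of the present section.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $p_n$ be the supremum of the exponents for which \eqref{eq:Fp} holds. By Lemmas \ref{lm:equivalence}, \ref{lm:green} and \ref{lm:wedge}, we have $2-n\leq p_n\leq4-n-\frac1n$, and \eqref{eq:Fp} holds for all $p<p_n$. Since $W_{p,1}$ is decreasing in $p$, and $J_{p,1}(D_1)$ is continuous in $p$, it also holds for $p=p_n$.

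\smallskip
\emph{Proof of (i).} In view of Lemma \ref{lm:equivalence}, only uniqueness is left. Let $q<p=p_n$, and let $\Omega$ be a $q$-extremal with the perimeter of $D_R$. In \eqref{eq:superposition} for $\phi=\phi_q$, the measure $\mu$ has a positive density on $(0,R)$. Hence $J_{p,a}(\Omega)=J_{p,a}(D_R)$ for almost every $a<R$, and by continuity for every $a<R$. Differentiating in $a$ gives $\sigma_\Omega(B_a)=\sigma_{D_R}(B_a)$ for almost every $a<R$. Therefore $J_{2-n,R}(\Omega)=J_{2-n,R}(D_R)$. By Lemma \ref{lm:green} and the equality of the perimeters, $\Omega$ is a flat ball.

\smallskip
\emph{Proof of (ii).} If $p>p_n$, flat balls are not $p$-extremals. By Lemma \ref{lm:elementary} (c) and Lemma \ref{lm:superposition}, no degenerate body does better than the flat ball of the same perimeter.

\smallskip
\emph{Proof of (iii).} Let $q=1$ if $n=2$, and $q=2-n$ if $n\geq3$. By Lemmas \ref{lm:planeJ} and \ref{lm:green}, inequality \eqref{eq:Fp} holds for the exponent $q$, and the only bodies in $\overline{B_1}$ that give equality are the flat balls of radius $1$. We must rule out $p_n=q$.

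If $p_n=q$, there are exponents $q_i\searrow q$ and convex bodies $\Omega_i$ with
\[
J_{q_i,1}(\Omega_i)>J_{q_i,1}(D_1).
\]
By Lemma \ref{lm:elementary} we may assume $0\in\Omega_i\subset\overline{B_1}$, and each $\Omega_i$ is nondegenerate. After a rotation, its minimal width $\eps_i$ is attained in the direction $e_n$. Along a subsequence, $\Omega_i\to\Omega$.

We claim that $J_{q,1}(\Omega_i)\to J_{q,1}(\Omega)$. This is a special case of the continuity theorem in \cite{CG}, and it can be seen directly. For $n=2$ the weight is bounded and continuous. For $n\geq3$ and $0<b<1$ we write
\[
W_{q,1}=\min\{W_{q,1},W_{q,1}(b)\}+W_{q,b}.
\]
The first term is bounded and continuous, and by \eqref{eq:green} the second contributes at most $2\omega_{n-1}b$ for every body. The claim follows.

Since $J_{q,1}(\Omega_i)\geq J_{q_i,1}(\Omega_i)$, we obtain $J_{q,1}(\Omega)\geq J_{q,1}(D_1)$. So $\Omega$ is a flat ball of radius $1$. Then $\eps_i\to0$ and $\Omega=D_1$, and Lemma \ref{lm:thin} applies for large $i$. It shows that
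\[
\eps_i^{1-\frac2n}\int_{\eps_i}^{1/4}t^{q_i+n-4}\dd t
\]
is bounded. For $n=2$ this contradicts Fatou's lemma, because $t^{q_i-2}\to t^{-1}$. For $n\geq3$ the interval $(\eps_i,2\eps_i)$ alone contributes at least $c\,\eps_i^{\,q_i-q-2/n}\to\infty$, again a contradiction.
\end{proof}

\section{Shape of extremals among convex curves in the plane}

\subsection{Minimizing $E_1$ in $\R^2$}

We begin with the case $p=1$ of Corollary \ref{cor:plane}, from which Theorem \ref{thm:plane} (I) will follow.

\begin{Theorem}\label{thm:E1}
Every convex curve $\Gamma$ of length $L>0$ satisfies $E_1(\Gamma)\geq L^2/8$, with equality only for the needle.
\end{Theorem}

\begin{proof}
For a doubly covered segment the statement is clear. So let $\Gamma$ bound a nondegenerate body, and let $\gamma:\R\to\Gamma$ be an $L$-periodic counterclockwise parametrization by arc length. With $e(\psi)=(\cos\psi,\sin\psi)$, we have $\gamma'(s)=e(\theta(s))$ almost everywhere, where $\theta$ is increasing and $\theta(s+L)=\theta(s)+2\pi$.

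\smallskip
\emph{Step 1: half-boundaries.} For $\psi\in\R$ define
\[
I_\psi:=\{s:\ \psi<\theta(s)<\psi+\pi\},\qquad f_\psi(s):=\gamma(s)\cdot e(\psi+\tfrac\pi2).
\]
Then $I_\psi$ is an interval and $f_\psi'(s)=\sin(\theta(s)-\psi)$. The sets and integrands below are invariant under $(s,\psi)\mapsto(s+L,\psi+2\pi)$. We may therefore restrict either $\psi$ or $s$ to one period. In particular,
\begin{equation}\label{eq:cauchy}
\int_0^{2\pi}\int_{I_\psi}|f_\psi(s)|\dd s\dd\psi=\int_0^L\int_{\theta(s)-\pi}^{\theta(s)}|f_\psi(s)|\dd\psi\dd s=2E_1(\Gamma).
\end{equation}
Let $a<b$ be the endpoints of $I_\psi$, and $m=m(\psi)$ its midpoint. Integration by parts gives
\begin{equation}\label{eq:median}
\int_a^b|f_\psi|\dd s\geq\int_m^bf_\psi\dd s-\int_a^mf_\psi\dd s=\int_a^b\min\{s-a,b-s\}\sin(\theta(s)-\psi)\dd s.
\end{equation}

\emph{Step 2: integration over the directions.} The minimum in \eqref{eq:median} is the measure of the set of $k>0$ such that both $s-k$ and $s+k$ lie in $I_\psi$. Put
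\[
u:=\theta(s)-\theta(s-k)\geq0,\qquad v:=\theta(s+k)-\theta(s)\geq0.
\]
The condition $s\pm k\in I_\psi$ means $u<\theta(s)-\psi<\pi-v$. Integrating first in $\psi$, we deduce from \eqref{eq:cauchy} and \eqref{eq:median} that
\[
2E_1(\Gamma)\geq\iint_{\{0<s<L,\ k>0,\ u+v<\pi\}}(\cos u+\cos v)\dd k\dd s.
\]
On the domain of integration,
\begin{equation}\label{eq:trig}
\cos u+\cos v-1-\cos(u+v)=4\sin\tfrac u2\,\sin\tfrac v2\,\cos\tfrac{u+v}{2}\geq0.
\end{equation}
Let $\chi(z)=1+\cos z$ for $0\leq z\leq\pi$, and $\chi(z)=0$ for $z>\pi$. Using \eqref{eq:trig}, setting $t=2k$ and shifting $s$, we obtain
\[
2E_1(\Gamma)\geq\frac12\int_0^L\int_0^L\chi\big(\theta(s+t)-\theta(s)\big)\dd t\dd s.
\]
The substitution $(s,t)\mapsto(s+t,L-t)$ replaces the argument $z$ of $\chi$ by $2\pi-z$. Moreover $\chi(z)+\chi(2\pi-z)=1+\cos z$ on $[0,2\pi]$. Since $\int_0^L\gamma'\dd s=0$, the right side equals
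\[
\frac14\int_0^L\int_0^L\big(1+\gamma'(s)\cdot\gamma'(s+t)\big)\dd t\dd s=\frac{L^2}{4}.
\]

\emph{Step 3: strictness.} Suppose that $E_1(\Gamma)=L^2/8$. Then \eqref{eq:trig} is an equality almost everywhere on a set of positive measure. So $\theta$ takes a constant value $\psi_0$ on some interval.

Equality must also hold in \eqref{eq:median} for almost every $\psi$. This forces $f_\psi(m(\psi))=0$, that is, $\gamma(m(\psi))\in\R e(\psi)$. The function $m$ is increasing, and $m(\psi+\pi)=m(\psi)+L/2$ for all but countably many $\psi$. Let $m_-$ and $m_+$ be its one-sided limits at $\psi_0$. The jump $m_+-m_-$ is half the total length of the segments of $\Gamma$ parallel to $e(\psi_0)$, so it lies in $(0,L/2)$.

Passing to the limit, we find that the four distinct points $\gamma(m_\pm)$ and $\gamma(m_\pm+L/2)$ lie on the line $\R e(\psi_0)$. By convexity, this line meets $\Gamma$ in a segment containing all four. Hence one of the two arcs joining $\gamma(m_-)$ to $\gamma(m_-+L/2)$ is straight. The other has the same length, so it is straight too. This contradicts nondegeneracy.
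\end{proof}

\subsection{Results for general weights via truncation}

For Part (II) of Theorem \ref{thm:plane} we also need the theorem of Sachs \cite[2.~Mitteilung, Satz 2]{Sachs}, recalled in \cite{CGR}: every convex curve of length $L$ with $\Gamma=-\Gamma$ satisfies
\begin{equation}\label{eq:sachs}
E_2(\Gamma)\geq\frac{L^3}{48}.
\end{equation}

\begin{Lemma}\label{lm:planeJ}
Let $\Omega\subset\R^2$ be a convex body and $a>0$.
\begin{itemize}
\item[(a)] $J_{1,a}(\Omega)\leq J_{1,a}(D_a)$. If equality holds, then $\Omega$ is degenerate and contains a needle of radius $a$.
\item[(b)] If $\Omega=-\Omega$, then $J_{2,a}(\Omega)\leq J_{2,a}(D_a)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $p=1$ in (a) and $p=2$ in (b). We may assume that $J_{p,a}(\Omega)>0$. Let $\ell$ be the perimeter of $\Omega_a=\Omega\cap\overline{B_a}$, and note that $\Omega_a=-\Omega_a$ in case (b). By Lemma \ref{lm:elementary} (b), together with Theorem \ref{thm:E1} or \eqref{eq:sachs},
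\[
J_{p,a}(\Omega)=\frac{a^p\ell-E_p(\p\Omega_a)}{p}\leq\frac1p\left(a^p\ell-\frac{\ell^{p+1}}{(p+1)4^p}\right)\leq\frac{4a^{p+1}}{p+1}=J_{p,a}(D_a).
\]
The last inequality is strict unless $\ell=4a$. For $p=1$ the first one is strict unless $\Omega_a$ is a needle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\Gamma=\p\Omega$ and $R=L/4$, so that the right side of \eqref{eq:plane} is $E_\phi(\p D_R)$. We apply Lemma \ref{lm:superposition} with $p=1$ and $\kappa=-\phi'$ in case (I), and with $p=2$ and $\kappa(t)=-2F'(t^2)$ in case (II). By Lemma \ref{lm:planeJ} the integrand in \eqref{eq:superposition} is nonnegative, and \eqref{eq:plane} follows.

Suppose that equality holds. If $\phi$ is strictly decreasing in case (I), then $\mu$ has an atom at $R$, so $J_{1,R}(\Omega)=J_{1,R}(D_R)$. By Lemma \ref{lm:planeJ} (a), $\Omega$ is a segment containing a needle of the same length, and so it is that needle.

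If $F$ is strictly convex in case (II), then $\mu$ gives positive mass to every interval $(0,a)$. Hence $J_{2,a}(\Omega)>0$ for arbitrarily small $a$, which means that $0\in\Gamma$. A body that is symmetric about one of its boundary points is degenerate. Thus $\Gamma$ is again the needle.
\end{proof}

\end{document}
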